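\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{thm}

\title{Cosets with many elements of the same order:\\ a short proof of a theorem of McCulloch and Lee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deaconescu conjectured that a finite group is soluble whenever at least half of its elements share one order $k$. McCulloch and Lee proved this for $k=2,3,4$ and for powers of primes $p\geq 5$, and refuted it for every $k>4$ divisible by $2$ or $3$ and for some $k$ prime to $6$. We give a shorter proof of their theorem by working with one coset of a simple group at a time. The classification of finite simple groups is still used, but lists of maximal subgroups and machine computations are not.
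\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the following problem from the Kourovka Notebook.

\begin{conj}[Deaconescu {\cite[21.43]{notebook}}]\label{conj}
Let $k$ be a positive integer. A finite group $G$ with at least $|G|/2$ elements of order $k$ is soluble.
\end{conj}

The case $k=2$ goes back to Wall \cite{Wall} and to Liebeck and MacHale \cite{LM}. The case $k=3$ is contained in a result of Burness and Scott \cite{BS}, by which fewer than $7/20$ of the elements of a non-soluble group have order $3$. For odd $p$, Lucchini and Otmen \cite{LO} bounded the ratio of $p$-elements in a coset of a non-soluble normal subgroup. None of these results is used below. Our aim is to reprove the main theorem of McCulloch and Lee.

\begin{thm}[{\cite[Theorem 1.2]{ML}}]\label{main}
Conjecture \ref{conj} is\\
{\upshape(1)} true for $k\in\{2,3,4\}$ and for every power $k$ of a prime $p\geq 5$;\\
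{\upshape(2)} false for every $k>4$ that is a multiple of $2$ or of $3$;\\
{\upshape(3)} false for some $k$ prime to $6$.
\end{thm}

Most of the work in \cite{ML} goes into $k=4$. A minimal counterexample is shown to be almost simple, and the known maximal subgroups are searched for a non-soluble overgroup of a Sylow $2$-subgroup. Over small fields there is often none. Dozens of groups survive, and the ratio has to be computed in each of them. We instead deduce part (1) from a statement about single cosets.

\begin{thm}\label{coset}
Let $k$ be $3$, $4$ or a power of a prime $p\geq5$. Let $T$ be a finite nonabelian simple group and $\alpha\in\Aut(T)$. If more than half of the elements of $T\alpha$ have order dividing $k$, then $k=4$ and $T\alpha=S_5\setminus A_5$.
\end{thm}

The advantage of a single coset is that soluble subgroups can already rule it out, so that small fields need almost no special care. In odd characteristic we use subgroups $\SL_2(q)$, and $\SL_2(3)$ serves as well as the others. In characteristic $2$ we use two minimal parabolic subgroups. Each places half of the relevant elements in a second Sylow $2$-subgroup, and the two conditions are independent. For the other parts of Theorem \ref{main}, one application of Lang's theorem replaces both the matrix calculation for $k=3$ and the lemmas behind the counterexamples in \cite{ML}.

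Besides the classification and the standard structure of groups of Lie type, we quote a theorem of Guralnick, Malle and Navarro, a theorem of Aschbacher, and the centraliser orders of the sporadic groups and the Tits group from the Atlas. All of these are also used in \cite{ML}. Other borrowed ideas are credited where they occur. The sharp constant $7/15$ for $k=4$ is a separate theorem \cite[Theorem 1.4]{ML}; it is not needed for Theorem \ref{main}, and we do not reprove it.

\section{Notations and basic properties}

Groups are finite unless stated otherwise. When we write a coset $Nx$, it is understood that $x$ normalises $N$. A group $K$ with trivial centre is regarded as a subgroup of $\Aut(K)$.

\begin{dfn}
As in \cite{ML}, $\rho_k(S)$ denotes the ratio of elements $y$ with $y^k=1$ in a nonempty subset $S$ of a group. Once $k$ is fixed, we call $S$ \emph{dense} if $\rho_k(S)>1/2$.
\end{dfn}

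A dense coset can always be written as $Nx$ with $x^k=1$. We will need the following values, which are read off from cycle types:
\begin{equation}\label{small}
\begin{gathered}
\rho_2(A_4)=\tfrac13,\qquad \rho_2(S_4\setminus A_4)=\tfrac12,\qquad \rho_2(A_5)=\rho_4(A_5)=\tfrac4{15},\\
\rho_2(S_5\setminus A_5)=\tfrac16,\qquad \rho_4(S_5\setminus A_5)=\tfrac23,\qquad \rho_4(S_5)=\tfrac7{15}.
\end{gathered}
\end{equation}
Recall also that if $q\equiv\pm1 \pmod 4$, then $\PGL_2(q)$ has $q^2$ involutions and $q(q\pm1)$ elements of order $4$.

The next two lemmas are versions of \cite[Lemmas 2.6 and 4.3]{ML}.

\begin{lem}\label{section}
Let $Nx$ be dense, and let $M\unlhd N$ be normalised by $x$. Then the image of $Nx$ modulo $M$ is dense, and $My$ is dense for some $y\in Nx$.
\end{lem}

\begin{proof}
The set $Nx$ is partitioned into cosets $My$ of equal size, and if $My$ contains an element of order dividing $k$ then $(My)^k=M$.
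\end{proof}

\begin{lem}\label{product}
Let $K$ have trivial centre, and suppose that $x$ permutes the factors of $N=K^n$ with orbits of lengths $n_1,\dots,n_t$. If $\rho_k(Nx)>0$, then every $n_j$ divides $k$, and
$$\rho_k(Nx)\leq\prod_{j=1}^t\rho_{k/n_j}(K\beta_j)\quad\text{for some }\beta_1,\dots,\beta_t\in\Aut(K).$$
\end{lem}

\begin{proof}
The divisibility is clear. Pick a factor $K_j$ in the $j$th orbit, and let $a\in N$ be uniformly random. We have $(xa)^{n_j}=x^{n_j}\cdot a^{x^{n_j-1}}\cdots a^xa$. The $K_j$-component of $a^{x^{n_j-1}}\cdots a^xa$ is a product with exactly one term from each component of $a$ in the $j$th orbit. So the automorphisms induced by the elements $(xa)^{n_j}$ on the groups $K_j$ are independent, and the $j$th is uniformly distributed on a coset $K\beta_j$. If $(xa)^k=1$, then the $j$th has order dividing $k/n_j$.
\end{proof}

The last lemma of this section is a special case of Shintani descent, cf.\ \cite[Theorem 3.1.4]{Harper}, which was applied to $p$-elements in \cite{LO}. We include the usual proof.

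\begin{lem}\label{shintani}
Let $\sigma$ be a field automorphism of order $m$ of $\PGL_2(q^m)$. Then for all $l\geq1$,
$$\rho_{ml}(\PGL_2(q^m)\sigma)=\rho_l(\PGL_2(q)).$$
\end{lem}

\begin{proof}
Power maps with exponent prime to the group order preserve element orders, so the left side does not depend on the generator of $\langle\sigma\rangle$. We may therefore assume that $\sigma g\sigma^{-1}=F(g)$, where $F$ is the $q$th power map on $X=\PGL_2(\overline{\mathbb F}_q)$. For $a\in X$ put $g=a^{-1}F(a)$ and $h=F^m(a)a^{-1}$. Then $F^m(g)=g$ if and only if $F(h)=h$. Let $A$ be the set of $a$ for which this holds. By Lang's theorem, the maps $a\mapsto g$ and $a\mapsto h$ send $A$ onto $\PGL_2(q^m)$ and $\PGL_2(q)$, and each has fibres of constant finite size. Finally, $(g\sigma)^m=gF(g)\cdots F^{m-1}(g)=a^{-1}F^m(a)$ is conjugate to $h$, so $(g\sigma)^{ml}=1$ if and only if $h^l=1$.
\end{proof}

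\section{Lower bounds}

The construction in this section is that of \cite{ML}, and so are the groups, except for $\PGL_2(7)$.

\begin{prop}\label{examples}
Conjecture \ref{conj} fails if $k$ is divisible by $6$, by $8$, by $55$, by $2r$ for a prime $r\geq5$, or by $3r$ for a prime $r\geq3$.
\end{prop}

\begin{proof}
It is enough to find, for each listed divisor $d$, a non-soluble $H$ with $\rho_d(H)>1/2$. Indeed, the ratio of elements of order exactly $k$ in $H\times C_k^n$ is at least $\rho_d(H)\prod_{\ell}(1-\ell^{-n})$, where $\ell$ runs over the primes dividing $k$, and this exceeds $1/2$ for large $n$. For the first three divisors we use
\begin{gather*}
\rho_6(A_5)=\frac{1+15+20}{60},\qquad \rho_8(\PGL_2(7))=\frac{1+49+42+84}{336},\\
\rho_{55}(\PSL_2(11))=\frac{1+264+120}{660}.
\end{gather*}

For $d=pr$ with $p\in\{2,3\}$, let $T=\PSL_2(p^r)$ and let $H=T\rtimes C_r$ be its extension by field automorphisms. Apply Lemma \ref{shintani} to each of the $r-1$ nontrivial cosets $T\sigma$. If $p=2$, it gives $\rho_{2r}(T\sigma)=\rho_2(S_3)=2/3$. If $p=3$, then $T\sigma$ is half of $\PGL_2(3^r)\sigma$ and contains all its elements of odd order, so $\rho_{3r}(T\sigma)=2\rho_3(S_4)=3/4$. Counting the identity as well, we obtain $\rho_{2r}(H)>\frac45\cdot\frac23>\frac12$ and $\rho_{3r}(H)>\frac23\cdot\frac34=\frac12$, respectively.
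\end{proof}

\section{Upper bounds and odd prime powers}

Our main tool is a count in which each element is weighted by its number of fixed points. For whole groups such a count appears in work of Gheri \cite{Gheri}. Parts (1) and (2) below are coset forms of \cite[Lemma 4.1]{ML}.

\begin{lem}\label{sylow}
Let $k$ be a power of a prime $p$, and let $Nx$ be dense, with $x^k=1$. Then $x$ normalises a Sylow $p$-subgroup of $N$, and every such subgroup $Q$ has the following properties.\\
{\upshape(1)} If $Q\leq H\leq N$ and $x$ normalises $H$, then $Hx$ is dense.\\
{\upshape(2)} $Q\langle x\rangle$ is a self-normalising Sylow $p$-subgroup of $N\langle x\rangle$. In particular, $x$ fixes no nontrivial element of $\mathbf N_N(Q)/Q$.\\
{\upshape(3)} If $p=2$, then fewer than $3/4$ of the elements of $Qx$ normalise a Sylow $2$-subgroup of $N$ other than $Q$.
\end{lem}

\begin{proof}
Put $G=N\langle x\rangle$. A Sylow $p$-subgroup of $G$ containing $x$ meets $N$ in a Sylow $p$-subgroup normalised by $x$. Now let $Q$ and $H$ be as in (1). Since $\langle x\rangle\cap N\leq Q$, we have $H\langle x\rangle\cap N=H$. Thus $N$ is transitive on the set $\Omega$ of cosets of $H\langle x\rangle$ in $G$, and $|\Omega|=|N:H|$ is prime to $p$. The number $f(y)$ of fixed points on $\Omega$ of a $p$-element $y$ is then also prime to $p$, and in particular positive.

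Let each $y\in Nx$ with $y^k=1$ give weight $1/f(y)$ to each of its fixed points. By transitivity all points receive the same total weight, so
\begin{equation}\label{weights}
\frac12<\rho_k(Nx)=\frac1{|H|}\sum_{y\in Hx,\ y^k=1}\frac1{f(y)}.
\end{equation}
This proves (1). Now take $H=Q$, so that $P=Q\langle x\rangle$ is a Sylow $p$-subgroup of $G$. Then $f(y)$ is $|\mathbf N_G(P):P|$ times the number of Sylow $p$-subgroups of $G$ containing $y$, and \eqref{weights} forces $\mathbf N_G(P)=P$. This gives (2). Finally, let $p=2$. If $y\in Qx$ normalises a second Sylow $2$-subgroup of $N$, then $f(y)>1$, so $f(y)\geq3$. If this held for at least $3/4$ of $Qx$, the right side of \eqref{weights} would be at most $\frac14+\frac34\cdot\frac13=\frac12$.
\end{proof}

\begin{prop}\label{oddk}
Theorem \ref{coset} holds when $k$ is odd.
\end{prop}

\begin{proof}
Let $k$ be a power of $p$, and suppose that $T\alpha$ is dense, with $\alpha^k=1$. Guralnick, Malle and Navarro \cite[Theorem 1.1]{GMN} proved that, for odd $p$, a non-soluble group has a self-normalising Sylow $p$-subgroup only if $p=3$ and some composition factor is $\PSL_2(3^{3^a})$ with $a\geq1$. So by Lemma \ref{sylow}(2) we have $k=3$ and $T=\PSL_2(q)$ with $q=3^{3^a}$. The Sylow $3$-subgroups of $T$ are not self-normalising, so $\alpha\notin T$, and hence $\alpha\notin\PGL_2(q)$. Therefore $q=q_0^3$, and $T\alpha$ is half of $\PGL_2(q)\sigma$ for a field automorphism $\sigma$ of order $3$. Lemma \ref{shintani} now gives $\rho_3(T\alpha)\leq2/|\PGL_2(q_0)|\leq1/12$, a contradiction.
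\end{proof}

\section{The case $k=4$}

Until the proof of Theorem \ref{main}, we fix $k=4$, a nonabelian simple group $T$ and $\alpha\in\Aut(T)$. We begin with the groups that can be handled by direct counting.

\begin{prop}\label{sporadic}
If $T$ is $A_n$ with $n\geq7$, a sporadic group or the Tits group, then $T\alpha$ is not dense.
\end{prop}

\begin{proof}
For $j=1,2,4$, the point $1$ lies in a cycle of length $j$ in exactly $(n-1)!$ elements of $S_n$, and half of these are even because $n-j\geq2$. So $\rho_4\leq3/n<1/2$ on both cosets of $A_n$.

For the other groups, write $\rho_4(T\alpha)=\sum1/|\mathbf C_T(y)|$, summed over the $T$-classes of elements $y\in T\alpha$ with $y^4=1$. According to \cite{Atlas}, there are at most $16$ terms, and all are at most $1/32$, except in the cosets $M_{11}$, $M_{22}$, $M_{12}.2\setminus M_{12}$ and $J_2.2\setminus J_2$. In these there are at most $4$ terms, all at most $1/8$.
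\end{proof}

In characteristic $2$ we leave out $\Sp_4(2)'\cong\PSL_2(9)$ and $G_2(2)'\cong\mathrm{PSU}_3(3)$, which will be treated in odd characteristic, as well as the Tits group. The standard facts on root subgroups and automorphisms that we use are in \cite{Carter} and \cite[Chapter 2]{GLS}.

\begin{thm}\label{even}
Let $T$ be of Lie type in characteristic $2$, and not one of these three groups. If $T\alpha$ is dense, then $T\cong A_5$.
\end{thm}

\begin{proof}
Let $UH$ be the standard Borel subgroup, where $U$ is a Sylow $2$-subgroup and $H$ is the Cartan subgroup. The group $\Phi\Gamma$ of standard field and graph automorphisms embeds in $\Out(T)$ with odd index. After conjugating the coset, we may thus assume that $\alpha\in\Phi\Gamma$. Then $\alpha^4=1$, and $\alpha$ normalises $U$ and $H$. By Lemma \ref{sylow},
$$U\alpha=\alpha U\text{ is dense}\qquad\text{and}\qquad\mathbf C_H(\alpha)=1.$$
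This excludes the Suzuki and Ree groups, for which $|\Out(T)|$ is odd and $H\neq1$. View $T$ inside the corresponding untwisted Chevalley group. For each simple root $r$ of that group, the $r$-coordinate is a homomorphism $c_r$ from $U$ to the additive group of the field.

\medskip\noindent\emph{Step 1: $\alpha^2=1$.}
The image $V$ of $U$ under $(c_r)_r$ is a direct sum of finite fields, one for each fundamental root subgroup of $T$. The group $\Phi\Gamma$ acts faithfully on $V$, by permuting the summands and applying field automorphisms. By the normal basis theorem, it permutes an $\mathbb F_2$-basis of $V$. If $\alpha$ has order $4$, then it has a $4$-cycle on this basis, so $\nu=1+\alpha+\alpha^2+\alpha^3$ is nonzero on $V$. For $u\in U$ with image $v\in V$, the image of $(\alpha u)^4$ is $\nu(v)$. This is nonzero for at least half of all $u$, contrary to density.

\medskip\noindent\emph{Step 2: $\alpha$ does not interchange two adjacent simple roots, and $T$ is not a unitary group of odd dimension.}
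Suppose otherwise, and let $r,s$ be the two interchanged roots, or in the unitary case the two middle simple roots. In the unitary case $H\neq1$, so $\alpha$ is the field automorphism of order $2$. Put $g=(\alpha u)^2=u^\alpha u$ for $u\in U$. In both cases $c_r(g)=c_r(u^\alpha)+c_r(u)$ is a nonzero additive function of $u$, and $c_s(g)$ is a Galois conjugate of $c_r(g)$. Hence $c_r(g)c_s(g)\neq0$ for at least half of all $u$. By Chevalley's commutator formula, $c_r$ and $c_s$ are the superdiagonal entries of a homomorphism from $U$ to the $3\times3$ unitriangular matrices. Such a matrix has order $4$ when both entries are nonzero. So $(\alpha u)^4=g^2\neq1$ for at least half of all $u$, again contrary to density.

\medskip
Let $J$ be an orbit of $\langle\alpha\rangle$ on the fundamental root subgroups of $T$. Let $U_J$ be generated by the members of $J$, let $U_J^-$ be generated by their opposites, and put $L_J=\langle U_J,U_J^-\rangle$. Let $R_J$ be the unipotent radical of the parabolic subgroup $\langle UH,L_J\rangle$, so that $U=R_J\rtimes U_J$. All these subgroups are normalised by $\alpha$.

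\medskip\noindent\emph{Step 3: $|\mathbf C_{U_J}(\alpha)|=2$.}
By Steps 1 and 2, either $L_J\cong\SL_2(2^e)$ and $\alpha$ induces on it a field automorphism of order at most $2$, or $L_J$ is a direct product of two such groups and $\alpha$ interchanges them. In both cases $\mathbf C_{L_J}(\alpha)\cong\SL_2(d)$, where $d=|\mathbf C_{U_J}(\alpha)|$. Its diagonal subgroup has order $d-1$ and lies in $\mathbf C_H(\alpha)=1$, so $d=2$.

\medskip\noindent\emph{Step 4: there is only one orbit $J$.}
By Step 3, the $U_J$-conjugates of $\alpha$ make up half of $U_J\alpha$. Therefore
$$\Delta_J=\bigcup_{u\in U_J}R_J\alpha^u$$
is half of $U\alpha$. Every element of $R_J\alpha$ normalises the Sylow $2$-subgroup $R_JU_J^-\neq U$. Conjugating by $U_J$, we see that every element of $\Delta_J$ normalises a Sylow $2$-subgroup of $T$ other than $U$.

Suppose that $I$ is a second orbit. Then $U_J\leq R_I$, so $R_IR_J=U$, and the natural map $U\to U/R_I\times U/R_J$ is onto. Whether $u\alpha$ lies in $\Delta_J$ depends only on $R_Ju$, and likewise for $I$. The two conditions are thus independent, and $\Delta_I\cup\Delta_J$ is exactly $3/4$ of $U\alpha$. This contradicts Lemma \ref{sylow}(3).

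\medskip
It follows that $T=L_J$. As $T$ is simple, Step 3 leaves only $T\cong\SL_2(4)\cong A_5$.
\end{proof}

In odd characteristic we go from $\PSL_2(q)$ to products of groups $\SL_2(q)$, and from there to the general case.

\begin{prop}\label{psl2}
If $T=\PSL_2(q)$ with $q\geq7$ odd, then $T\alpha$ is not dense.
\end{prop}

\begin{proof}
We may assume that $\alpha^4=1$. Let $m\in\{1,2,4\}$ be the order of $\alpha$ modulo $\PGL_2(q)$. Suppose that $m=1$. The equation $y^4=1$ has at most $2q^2+q+1$ solutions in $\PGL_2(q)$, and this is at most $q(q^2-1)/4=|T|/2$ when $q\geq9$. When $q=7$, there are $64$ solutions in $T$ and $28$ outside it, while $|T|=168$.

If $m>1$, then $q=q_0^m$ and $T\alpha$ is half of $\PGL_2(q)\sigma$ for a field automorphism $\sigma$ of order $m$. By Lemma \ref{shintani}, $\rho_4(T\alpha)\leq2\rho_{4/m}(\PGL_2(q_0))$. This bound is at most $1/12$ if $m=4$. If $m=2$, it equals $2(q_0^2+1)/(q_0^3-q_0)$, which is less than $1/2$ for $q_0\geq5$. Finally, for $q=9$ the lemma gives $720\cdot\frac{10}{24}=300$ solutions in $\PGL_2(9)\sigma$. One of the two cosets of $T$ in this set is $S_6\setminus A_6$, which has $15+15+90=120$ solutions. So the other has $180=|T|/2$.
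\end{proof}

\begin{lem}\label{sl2}
Let $q$ be odd, and let $L=K_1\cdots K_n$, where $n\geq1$ and the $K_i$ are pairwise commuting subgroups isomorphic to $\SL_2(q)$. If $x$ permutes the $K_i$, then $Lx$ is not dense.
\end{lem}

\begin{proof}
Suppose that $Lx$ is dense, and put $K=\PSL_2(q)$, so that $L/\mathbf Z(L)\cong K^n$. By Proposition \ref{psl2} and \eqref{small}, we have $\rho_1(K\beta)\leq\rho_2(K\beta)\leq1/2$ for all $\beta\in\Aut(K)$. Lemmas \ref{section} and \ref{product} then show that $x$ normalises every $K_i$. By Lemma \ref{section}, some coset $K_1y$ is dense, and we may take $y^4=1$. If $q\geq7$, then factoring out $\mathbf Z(K_1)$ and applying Lemma \ref{product} contradicts Proposition \ref{psl2}.

So $q$ is $3$ or $5$, and $y$ normalises a Sylow $2$-subgroup $Q\cong Q_8$ of $K_1$. The group $\mathbf N_{K_1}(Q)/Q$ has order $3$ and permutes the three subgroups of order $4$ in $Q$ cyclically. By Lemma \ref{sylow}(2), $y$ inverts this group, so $y$ interchanges two of the three subgroups. Let $u$ be any of the four elements that generate one of those two. Then $u^{y^2}=\pm u$ and $u^yu$ has order $4$, so
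$$(yu)^4=u^{y^3}u^{y^2}u^yu=(u^yu)^2\neq1.$$
Thus $Qy$ is not dense, contrary to Lemma \ref{sylow}(1).
\end{proof}

\begin{thm}\label{odd}
Let $T$ be of Lie type over $\mathbb F_q$ with $q$ odd. If $T\alpha$ is dense, then $T\cong A_5$.
\end{thm}

\begin{proof}
By Proposition \ref{psl2}, it is enough to reach a contradiction when $T$ is not $\PSL_2(q)$. We may assume that $\alpha^4=1$ and that $\alpha$ normalises a Sylow $2$-subgroup $Q$ of $T$. If $T={}^2G_2(q)$, then $|\Out(T)|$ is odd and $Q$ is abelian. So $\alpha\in T$, and $\mathbf N_T(Q)>Q$ by Burnside's transfer theorem, against Lemma \ref{sylow}(2).

In the remaining groups, a long root subgroup and its opposite generate a group $\SL_2(q)$, whose conjugates are called \emph{fundamental subgroups}. Let $K_1,\dots,K_n$ be the fundamental subgroups $K$ for which $K\cap Q$ is a Sylow $2$-subgroup of $K$; there is at least one, by Sylow's theorem. Aschbacher \cite{Asch} proved that $K_1,\dots,K_n$ commute pairwise; see also \cite[Theorem 4.10.6]{GLS}. They are permuted by $Q\langle\alpha\rangle$, unless $T=G_2(3^e)$ and $\alpha$ interchanges long and short roots. In that case, choose an involution $z\in\mathbf Z(Q)$ fixed by $\alpha$, and instead let $K_1,K_2$ be the long and short root factors of $\mathbf C_T(z)\cong(\SL_2(q)\circ\SL_2(q)).2$. These are again permuted by $Q\langle\alpha\rangle$.

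Let $L$ be the product of the $K_i$. By Lemma \ref{sylow}(1), $LQ\alpha$ is dense. By Lemma \ref{section}, $Lx$ is dense for some $x\in Q\alpha$. This contradicts Lemma \ref{sl2}.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{coset}]
Odd $k$ is covered by Proposition \ref{oddk}. For $k=4$, the classification of finite simple groups, Proposition \ref{sporadic} and Theorems \ref{even} and \ref{odd} give $T\cong A_5$; recall that $A_6\cong\PSL_2(9)$. By \eqref{small}, the only dense coset of $A_5$ is $S_5\setminus A_5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Suppose that $G$ is non-soluble and that at least half of its elements have order $k$. Counting the identity too, we get $\rho_k(G)>1/2$, and we use only this inequality. Since $\rho_2(G)\leq\rho_4(G)$, we may assume that $k\neq2$. By Lemma \ref{section}, we may pass to a quotient and assume that $G$ has a minimal normal subgroup $N=T^n$ with $T$ nonabelian simple. Some coset $Nx$ is dense, and Lemma \ref{product} gives
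$$\frac12<\prod_{j=1}^t\rho_{k/n_j}(T\beta_j).$$
Each factor exceeds $1/2$, and $\rho_{k/n_j}\leq\rho_k$. So Theorem \ref{coset} shows that $k=4$ and $T\beta_j=S_5\setminus A_5$ for all $j$. By \eqref{small}, every $n_j$ is $1$ and every factor is $2/3$. As $(2/3)^2<1/2$, we get $n=1$. Hence $G/\mathbf C_G(N)\cong S_5$, and $\rho_4(S_5)=7/15$ contradicts Lemma \ref{section}.

(2) An even $k>4$ is divisible by $8$, by $6$, or by $2r$ for a prime $r\geq5$. An odd multiple $k>3$ of $3$ is divisible by $3r$ for a prime $r\geq3$. Proposition \ref{examples} applies in each case.

(3) Take $k=55$ in Proposition \ref{examples}.
\end{proof}

\section{Open questions}

The constant $1/2$ in Theorem \ref{coset} cannot be lowered, because the proof of Proposition \ref{psl2} exhibits a coset of $A_6$ with $\rho_4=1/2$. We leave two questions.

\begin{qst}
(1) Is this the only coset of a nonabelian simple group in its automorphism group with $\rho_4=1/2$?\\
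(2) Can Theorem \ref{coset} be proved for $k=3$ or $k=4$ without the classification of finite simple groups?
\end{qst}

\end{document}
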